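\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Weakly distance-regular digraphs whose underlying graphs have classical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Suzuki asked which orientations of distance-regular graphs are weakly distance-regular. In the commutative case, the answer is known for the Hamming, Doob and Johnson graphs and some of their quotients. In this paper, we prove that there is an absolute constant $D_0$ such that no distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, $b\neq1$ and $D\geq D_0$, is the underlying graph of a commutative weakly distance-regular digraph. For large diameter, this settles at once the Grassmann graphs, the dual polar graphs, the forms graphs and their twisted versions, over all finite fields.
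\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite strongly connected digraph without loops or multiple arcs. We write $\partial(x,y)$ for the length of a shortest directed path from $x$ to $y$, and call $(\partial(x,y),\partial(y,x))$ the \emph{two-way distance} from $x$ to $y$. An arc $(x,y)$ has \emph{type} $(1,r)$ if $\partial(y,x)=r$. The \emph{underlying graph} of $\Gamma$ joins two vertices when there is an arc between them in at least one direction. Following Wang and Suzuki \cite{WS}, we call $\Gamma$ \emph{weakly distance-regular} if the partition of the ordered pairs of vertices by two-way distance is a non-symmetric association scheme. If this scheme is commutative, then $\Gamma$ is called \emph{commutative}.

Wang and Suzuki \cite{WS} asked when an orientation of a distance-regular graph is weakly distance-regular. The commutative case has been studied one family at a time. Yang, Zeng and Wang \cite{I} solved it for Hamming graphs, folded cubes and Doob graphs, and the same authors \cite{II} solved it for Johnson and folded Johnson graphs. Their proofs rest on the small number of common neighbours of two vertices at distance $2$.

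Most of the known families of distance-regular graphs with unbounded diameter have classical parameters with $b\neq1$ (see Section 2). For them, the number of common neighbours grows with the underlying field, and we know of no earlier result on the question. Our main theorem treats all these graphs together, using only their intersection numbers.

\begin{thm}\label{main}
There is an absolute constant $D_0$ with the following property. Let $\Sigma$ be a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, where $b\neq1$ and $D\geq D_0$. Then $\Sigma$ is not the underlying graph of a commutative weakly distance-regular digraph.
\end{thm}

Theorem \ref{main} applies to the Grassmann, twisted Grassmann, dual polar, Hemmeter, half dual polar and Ustimenko graphs, and to the bilinear, alternating, Hermitian and quadratic forms graphs \cite[Section 3]{DKT}. It also applies to the three families recently constructed in \cite{QXGK}.

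A graph with classical parameters, $b=1$ and $D\geq4$ is a Hamming graph, a Doob graph, a Johnson graph or a halved cube \cite[Theorem 6.1.1]{BCN}. Thus, Theorem \ref{main} and the main theorems of \cite{I,II} give the following classification.

\begin{cor}
Let $\Gamma$ be a commutative weakly distance-regular digraph whose underlying graph has classical parameters and diameter $D\geq\max\{4,D_0\}$, and is not a halved cube. Then $\Gamma$ is a Cartesian product of $D$ doubly regular tournaments of the same order.
\end{cor}

\begin{remark}
The constant $D_0$ does not depend on $b,\alpha,\beta$. The proof is by compactness and gives no numerical value for it. Halved cubes and non-commutative digraphs are not treated here.
\end{remark}

The proof compares two descriptions of a long random geodesic of $\Sigma$. Commutativity makes its segments exchangeable. Apart from a periodic case, this forces its ends to be joined by directed geodesics in both directions with high probability. On the other hand, the $Q$-polynomial property provides a way of weighting geodesics which excludes this event and hardly changes the distribution of either half. The arguments with exchangeable segments go back to Hewitt and Savage \cite{HS}. The decomposition in Lemma \ref{mixture} follows the argument of Choquet and Deny \cite{CD} and the ring theorem of Vershik and Kerov \cite{K}.

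The paper is organized as follows. Section 2 collects what we need about association schemes and distance-regular graphs. In Section 3, we study random geodesics. In Section 4, we bound the types of arcs. Theorem \ref{main} is proved in Section 5.

\section{Preliminaries}

From now on, $\Gamma$ is a commutative weakly distance-regular digraph. Its underlying graph $\Sigma$ is distance-regular, with distance function $d$, diameter $D$, valency $k$ and intersection numbers $a_i,b_i,c_i$. We fix a vertex $o$, and write $\av{\varphi}_n$ for the mean of a function $\varphi$ on the sphere $\Sigma_n(o)$.

\subsection{Association schemes}

A \emph{relation} is a relation of the scheme of $\Gamma$, and we name it by its two-way distance. The adjacency matrices $A_R$ of the relations span a commutative algebra $\mathcal A$. It contains the adjacency matrices $A_\Gamma$ of $\Gamma$ and $A$ of $\Sigma$, and hence the distance matrices of $\Sigma$. So $d$ is constant on each relation, and we call this constant the \emph{level} of the relation. In particular, a given two-way distance occurs at only one level.

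A \emph{class function} is a function of $y$ that depends only on the relation containing $(o,y)$. We also regard it as a function on relations. The space $\CC$ of real class functions is invariant under the real matrices in $\mathcal A$. For $\varphi\in\CC$, put $\varphi^*(R)=\varphi(R^{\rm T})$. Since $\mathcal A$ is commutative, $\varphi$ and $\varphi^*$ lie in the same eigenspace of $A$ whenever one of them is an eigenvector.

A \emph{geodesic} is a path $(x_0=o,x_1,\ldots,x_n)$ in $\Sigma$ with $d(o,x_n)=n$. Its \emph{step} $(x_{i-1},x_i)$ is \emph{forward} if it is an arc of $\Gamma$, and \emph{backward} otherwise. Let $R_n$ be the relation containing $(o,x_n)$, and let $t_n$ be the number of backward steps among the first $n$. The \emph{record} of a segment $(x_i,\ldots,x_j)$ consists of the relation containing $(x_i,x_j)$ and the list of the relations containing its steps.

\begin{lemma}\label{exch}
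Choose a geodesic from $o$ to $y$ uniformly. The probability that it is a concatenation of segments with given records depends only on the relation containing $(o,y)$, and does not depend on the order of the records.
\end{lemma}
\begin{proof}
The matrix that counts the segments with a given record is a multiple of some $A_R$. The number of geodesics in question is the $(o,y)$-entry of a product of such matrices, and they commute.
\end{proof}

Let $T$ be a union of relations of level $1$, with valency $\rho_Tk$. Let $f_T(y)$ be the probability that the first step of a uniform geodesic from $o$ to $y$ lies in $T$, with $f_T(o)=0$. By Lemma \ref{exch}, any other step gives the same probability. Note that $\av{f_T}_n=\rho_T$ for $n\geq1$. If $T$ is the set of backward steps, we write $f$ for $f_T$.

\subsection{Distance-regular graphs}

Put $[i]=1+b+\cdots+b^{i-1}$. The graph $\Sigma$ has \emph{classical parameters} $(D,b,\alpha,\beta)$ if
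\[
c_i=[i](1+\alpha[i-1]),\qquad b_i=([D]-[i])(\beta-\alpha[i])\qquad(0\leq i\leq D).
\]
We assume this from now on, with $b\neq1$ and $D\geq10$, and we put $q=|b|$.

\begin{thm}\label{bcn}
{\rm(\cite[Proposition 6.2.1, Corollary 8.4.2 and Theorem 8.4.3]{BCN})} The following hold.
\begin{itemize}
\item[{\rm(i)}] The number $b$ is an integer, and $q\geq2$.
\item[{\rm(ii)}] The graph $\Sigma$ is $Q$-polynomial for the ordering $\theta_i=[D-i](\beta-\alpha[i])-[i]$ of its eigenvalues. The dual eigenvalue $\theta_n^*$ is a non-constant affine function of $b^{-n}$.
\item[{\rm(iii)}] If $\alpha=0$, then $\theta_1$ has multiplicity $b[D]\beta(1+\beta b^{D-2})/(\beta+b)$.
\end{itemize}
\end{thm}

\begin{thm}\label{weng}
{\rm(\cite{W})} Suppose that $b<-1$, $a_1\neq0$ and $c_2>1$. Then $\Sigma$ is the dual polar graph ${}^2A_{2D-1}(-b)$ or the Hermitian forms graph over $\mathbb F_{b^2}$, or else $\alpha=(b-1)/2$, $\beta=-(1+b^D)/2$ and $-b$ is a power of an odd prime.
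\end{thm}

Let $V_i$ be the eigenspace of $\theta_i$, and put $W_j=V_0+\cdots+V_j$. We use two standard consequences of Theorem \ref{bcn} (ii).
\begin{itemize}
\item[(Q1)] Each function $y\mapsto b^{-d(z,y)}$ lies in $W_1$, and the pointwise product of elements of $W_i$ and $W_j$ lies in $W_{i+j}$.
\item[(Q2)] If $\varphi\in W_j$, then $\av{\varphi}_n$ is a polynomial of degree at most $j$ in $b^{-n}$, for $0\leq n\leq D$.
\end{itemize}

The letter $C$ denotes a constant that may change from one occurrence to the next. It is absolute until the end of Lemma \ref{conc}.

\begin{lemma}\label{par}
If $\alpha\neq0$, then $q^{-C}\leq|\alpha|\leq q^C$ and $|\alpha/\beta|\leq q^{C-D}$. If $\alpha=0$, then $k\leq q^{4D}$.
\end{lemma}
\begin{proof}
The number $a=(b+1)\alpha=c_2-b-1$ is an integer. We have $c_3=[3](1+a)$ and $c_4=(b^2+1)(b+1+a[3])$. Since $p^4_{2,2}=c_3c_4/c_2$ is an integer and $a\equiv-(b+1)\pmod{c_2}$, we see that $c_2$ divides $b^2[3](b+1)^2(b^2+1)\neq0$. This gives the bounds on $\alpha$. The inequality $k\geq c_D$ gives $|\beta|\geq|1+\alpha[D-1]|$, and the bound on $\alpha/\beta$ follows.

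If $\alpha=0$, then $b=c_2-1\geq2$, and $\beta=a_1+1$ is a positive integer. By Theorem \ref{bcn} (iii), $\beta+b$ divides $b^2[D](b^{D-1}-1)$. Hence, $k=[D]\beta\leq q^{4D}$.
\end{proof}

Put $\nu=2$ if $\alpha\neq0$, and $\nu=1$ otherwise. By Lemma \ref{par}, for $j\leq4$ we have
\begin{equation}\label{asym}
\frac{b_n}{k}=1+O(q^{C+n-D}),\quad \frac{\theta_j}{k}=b^{-j}+O(q^{C-D}),\quad c_n=c\,b^{\nu n}(1+O(q^{C-n})),
\end{equation}
where $c$ does not depend on $n$ and $q^{-C}\leq|c|\leq q^C$.

\begin{lemma}\label{KT}
The class function $K_T(y)=c_nb^{-2n}f_T(y)$, where $n=d(o,y)$, lies in $W_2$.
\end{lemma}
\begin{proof}
For a neighbour $z$ of $o$, the function
\[
y\mapsto(b^{-d(z,y)}-b^{-d(o,y)})(b^{-d(z,y)}-b^{-d(o,y)-1})
\]
lies in $W_2$ by (Q1). It equals $(b-1)(b-b^{-1})b^{-2n}$ if $d(z,y)=n-1$, and $0$ otherwise. Now sum over all $z$ with $(o,z)\in T$.
\end{proof}

We define $F=K_T-K_{T^{\rm T}}$, where $T$ is the set of arcs. Then $F\in\CC\cap W_2$, and $F\neq0$ because $\Gamma$ is not undirected. Reversing geodesics and using Lemma \ref{exch}, we get $F^*=-F$. In particular,
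\begin{equation}\label{vanish}
F\text{ vanishes on every symmetric relation.}
\end{equation}

\begin{lemma}\label{dim}
The dimension of $\CC\cap W_4$ is at most the number of relations of level at most $8$.
\end{lemma}
\begin{proof}
If $\varphi\in W_4$ vanishes on these levels, then $\av{\varphi^2}_n=0$ for $0\leq n\leq8$. By (Q1) and (Q2), this holds for all $n$, and so $\varphi=0$.
\end{proof}

\section{General results}

We begin with an estimate for uniform geodesics.

\begin{lemma}\label{conc}
Let $T$ and $T'$ be unions of relations of level $1$.
\begin{itemize}
\item[{\rm(i)}] If $1\leq n\leq n'\leq D/2$, then $|\av{f_Tf_{T'}}_n-\av{f_Tf_{T'}}_{n'}|\leq\rho_Tq^{C-n}$.
\item[{\rm(ii)}] If $1\leq n\leq D/4$, then $\av{(f_T-\rho_T)^2}_n\leq\rho_Tq^{C-n}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{KT}, (Q1) and (Q2), we have $c_n^2\av{f_Tf_{T'}}_n=\sum_{j=0}^4u_jb^{jn}$ for some numbers $u_j$. The left side lies between $0$ and $\rho_Tc_n^2$. Interpolation at $n=0,\ldots,4$ gives $|u_j|\leq\rho_Tq^C$. If $\alpha=0$, then interpolation at $n=D-4,\ldots,D$ also gives $|u_j|\leq\rho_Tq^{C+(2-j)D}$. In both cases, \eqref{asym} yields $\av{f_Tf_{T'}}_n=u_{2\nu}/c^2+O(\rho_Tq^{C-n})$ for $n\leq D/2$.

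(ii) Take a uniform geodesic of length $2n$. Let $X'$, $X''$ and $X$ be the values of $f_T$ on the relations of its two halves and of the whole. By Lemma \ref{exch}, both $X'$ and $X''$ have conditional mean $X$ given $x_{2n}$. Hence,
\[
\EE(X'-X)^2=\EE(X''-X)^2=\av{f_T^2}_n-\av{f_T^2}_{2n}\leq\rho_Tq^{C-n},
\]
and so $\av{f_T^2}_n\leq\EE X'X''+2\rho_Tq^{C-n}$. Here $\EE X'X''$ is the probability that steps $1$ and $n+1$ lie in $T$. This equals the same probability for steps $1$ and $2$, which is at most $\rho_T^2k/b_1$. Now use \eqref{asym}.
\end{proof}

In the remainder of this paper, we suppose that Theorem \ref{main} is false. We fix a sequence of counterexamples with $D\to\infty$, and a non-principal ultrafilter on its index set. A statement about $\Gamma$ is meant to hold for a set of members in the ultrafilter, and $\lim$ without a subscript is the limit along the ultrafilter. Put $Q=\lim q\in[2,\infty]$.

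Unless stated otherwise, integers such as $n,l,L$ are fixed before passing to this limit. The constant $C$ may depend on the sequence, but not on the member or on $n,l,L$. A quantity is \emph{moderate} if its absolute value is at most some fixed power of $q$. It is \emph{negligible} if its absolute value is at most every fixed negative power of $q$. A quantity that is not negligible has a moderate inverse.

Put $M=A/k$. By \eqref{asym}, a random walk of fixed length on $\Sigma$, started at a fixed distance from $o$, moves away from $o$ at every step except with negligible probability. The same holds for jumps over fixed distances. If the starting point is uniform on its sphere, then so is the end point, given the successive distances from $o$. Consequently, when we average a function $\varphi$ for which each $\av{|\varphi|}_n$ is moderate, we may replace walks by geodesics with negligible error. We do so without further comment.

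\begin{lemma}\label{mix}
Let $H\in\CC\cap W_4$ be nonnegative, and scaled so that $\max_{n\leq4}\av{H}_n=1$. There exist $i\leq4$ with $\lambda=b^{-i}>0$, a number $\gamma>0$ with $\gamma^{\pm1}$ moderate, and $h\in\CC\cap V_i$ with $h(o)=1$, such that
\begin{equation}\label{mixeq}
\av{|M^lH-\gamma\lambda^lh|}_n\leq q^{C-l}\lambda^{n+l}\qquad(n,l\geq0).
\end{equation}
The constant $C$ depends only on the exponent in a lower bound for $\gamma$.
\end{lemma}
\begin{proof}
Write $H=H_0+\cdots+H_4$ with $H_j\in V_j$. By \eqref{asym}, each $H_j$ is obtained from $H$ by applying a polynomial in $M$ of degree at most $4$ whose coefficients are at most $q^C$ in absolute value. So $|H_j(o)|\leq q^C$. Up to a negligible error,
\[
\av{H}_n=(M^nH)(o)=\sum_jH_j(o)b^{-jn}.
\]
Let $i$ be the least index for which $\gamma=H_i(o)$ is not negligible. Then $\av{H}_n=\gamma\lambda^n(1+O(q^{C-n}))$, and so $\gamma,\lambda>0$. Since $H\geq0$, we obtain
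\[
|\theta_j/k|^l\av{|H_j|}_n\leq q^C\sum_{t=0}^4\av{M^{l+t}H}_n\leq q^C\lambda^{n+l}.
\]
For $j<i$ this holds for every $l$, so $\av{|H_j|}_n$ is negligible. For $j>i$, take $l=0$ to get $\av{|H_j|}_n\leq q^C\lambda^n$. Thus, \eqref{mixeq} holds with $h=H_i/\gamma$.
\end{proof}

By \eqref{mixeq}, the negative part of $h$ has negligible mean on each level. Give a geodesic of length $n$ the weight $h(x_n)\lambda^{-n}$ relative to the uniform distribution. Up to negligible errors, these weights define probability distributions which are consistent as $n$ varies. Taking limits of probabilities, we obtain a \emph{law} $\PP_H$ for a random geodesic of unbounded length. The constant function $1$ gives the \emph{uniform law} $\PP_1$.

Similarly, let $\PP_{H,L}$ be the law on geodesics of length $L$ given by the weight $H(x_L)/\av{H}_L$. Lemmas \ref{exch} and \ref{mix} show the following.
\begin{equation}\label{close}
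\parbox{0.82\textwidth}{Under $\PP_{H,L}$, the record of the first $n$ steps has a distribution within $2^{C-(L-n)}$ of its distribution under $\PP_H$, in total variation. The same holds for the last $n$ steps.}
\end{equation}
These laws do not change when $H$ is rescaled, so we use them for every nonzero nonnegative $H\in\CC\cap W_4$.

\begin{lemma}\label{concH}
Under $\PP_H$, we have $\EE f(R_n)^2=\kappa+O(2^{-n})$ for a constant $\kappa$.
\end{lemma}
\begin{proof}
Let $T$ be the set of backward steps. The expectation is the limit of $c_n^{-2}b^{(4+i)n}\av{hK_T^2}_n$. By (Q1), (Q2) and interpolation, this is $c_n^{-2}$ times a polynomial in $b^n$ of degree at most $8$ with moderate coefficients. It is at most $2$ for every fixed $n$. Hence, the coefficients of degree greater than $2\nu$ are negligible, and the result follows from \eqref{asym}.
\end{proof}

\begin{defin}
A law $\PP$ is \emph{good} if it has the following properties.
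\begin{itemize}
\item[(L1)] Given $R_n$, the records of consecutive segments that make up the first $n$ steps are exchangeable, as in Lemma \ref{exch}.
\item[(L2)] The records of consecutive segments are independent. The sequence of pairs $(R_n,\text{step }n)$ is a Markov chain whose transitions depend only on $R_n$.
\item[(L3)] $\sum_n\EE|f(R_n)-\rho|<\infty$, where $\rho$ is the probability that a step is backward.
\item[(L4)] $R_n$ and $R_n^{\rm T}$ have the same distribution.
\end{itemize}
\end{defin}

By (L4), we have $\rho\leq1/2$. The law $\PP_1$ is good by \eqref{asym} and Lemma \ref{conc}. We do not yet know that the number of relations at each level is bounded along the sequence. So for $\PP_1$, the estimates below are made in each member before taking the limit. Each of them involves finitely many levels, on which (L2) holds up to a negligible error.

Let $\PP$ be good, and let $E$ be an event concerning the record of the first $n$ steps. By (L1), $\PP(E\mid R_L,t_L)$ is the conditional mean of the frequency of $E$ among $\lfloor L/n\rfloor$ consecutive segments. By (L2),
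\begin{equation}\label{erg}
\EE\,|\PP(E\mid R_L,t_L)-\PP(E)|\to0\qquad(L\to\infty).
\end{equation}

Put $e_n=\partial(o,x_n)-n$ and $e_n'=\partial(x_n,o)-n$. These numbers are nonnegative. A forward step does not increase $e_n$, and a backward step does not increase $e_n'$. Let $Y_n$ be the event $e_n=e_n'=0$, that is, $R_n=(n,n)$. If two consecutive segments of lengths $n$ and $n'$ have relations $(n,n)$ and $(n',n')$, then their concatenation has relation $(n+n',n+n')$.

A \emph{word} prescribes, for some consecutive steps, which are forward and which are backward. If $\rho>0$, we define a mean on bounded sequences by
\[
\mm(u)=\lim_{L\to\mathcal U}\sum_j\binom Lj\rho^j(1-\rho)^{L-j}u_j,
\]
where $\mathcal U$ is a fixed non-principal ultrafilter. This mean is invariant under shifts. The mean of a set is that of its indicator, so each residue class modulo $m$ has mean $1/m$.

\begin{prop}\label{key}
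Let $\PP$ be a good law with $\rho>0$, and let $a\geq0$. There are numbers $\eta_n\to0$ such that the following hold for $n\leq n'\leq n''$.
\begin{itemize}
\item[{\rm(i)}] Given any word for the steps from $x_n$ to $x_{n'}$, the distribution of $R_{n'}$ is within $\eta_n$ of its unconditional distribution.
\item[{\rm(ii)}] Both $\PP(e_n=a)$ and $\PP(e_n'=a)$ tend to a limit $p_a$. Given a word for the steps from $x_n$ to $x_{n''}$ in which all steps after $x_{n'}$ are forward, the events $e_{n'}=a$ and $e_{n''}=a$ differ by probability $o(1)$ as $n\to\infty$, uniformly in $n',n''$ and the word. The same holds for $e'$ and backward steps.
\item[{\rm(iii)}] The sequence $\PP(e_n=e_n'=a)$ has mean $p_a^2$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Given that step $j$ is backward, $R_{j-1}$ keeps its distribution by (L2), and $R_j$ has density $f(R_j)/\rho$ by (L1). For a forward step, the density is $(1-f(R_j))/(1-\rho)$. Markov transitions do not increase total variation. So we may take $\eta_n=\rho^{-1}\sum_{j>n}\EE|f(R_j)-\rho|$, which tends to $0$ by (L3).

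(ii) Applying (i) to the word with only forward steps, we obtain
\begin{equation}\label{mono}
\PP(e_{n'}\leq a)\geq\PP(e_n\leq a)-\eta_n.
\end{equation}
Hence, $\PP(e_n\leq a)$ converges, and by (L4) so does $\PP(e_n'\leq a)$, to the same limit. Under the given word, $e_{n'}\leq a$ implies $e_{n''}\leq a$. By (i), these two events have the same probability up to $o(1)$. Apply this to $a$ and $a-1$.

(iii) By \eqref{erg}, $\PP(e_n'=a,\ e_{n+L}=a)$ tends to $\PP(e_n'=a)p_a$ as $L\to\infty$. Condition on the number $j$ of backward steps between $x_n$ and $x_{n+L}$, which is binomial. By (L1), we may put these $j$ steps first. By (i) and (ii), the conditional probability is then $\PP(e_{n+j}=e_{n+j}'=a)+o(1)$, uniformly in $j$ and $L$ as $n\to\infty$. Take the limit in $L$, use the invariance of $\mm$, and let $n\to\infty$.
\end{proof}

\section{The types of arcs}

In this section, we work with $\PP_1$ and prove the following result.

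\begin{prop}\label{types}
We have $\PP_1(Y_n)>0$ for some $n\geq1$. There is a constant $r$ such that every arc of $\Gamma$ has type $(1,r')$ with $r'\leq r$.
\end{prop}

\begin{lemma}\label{p0}
If $\rho>0$, then $p_0>0$.
\end{lemma}
\begin{proof}
Put $\delta_n=\PP_1(e_n=0)$, and let $\sigma_n$ be the standard deviation of $f(R_n)$. By Lemma \ref{conc}, $\sigma_n\leq Q^{(C-n)/2}$ for $n>C$. If $e_n=0$ and the next step is forward, then $e_{n+1}=0$. Hence,
\[
(1-\rho)\delta_n\leq(1-\rho)\delta_{n+1}+\sigma_{n+1}\sqrt{\delta_{n+1}},
\]
and so $\sqrt{\delta_{n+1}}\geq\sqrt{\delta_n}-\sigma_{n+1}$. Also, $\delta_{jl}\geq\delta_l^j$ by (L2). If $\delta_l>Q^{-l}$ for some $l$, then $\sqrt{\delta_n}>2\sum_{j>n}\sigma_j$ for a large multiple $n$ of $l$, and $p_0>0$ follows.

Suppose that $\delta_l\leq Q^{-l}$ for all $l$. Since $\delta_l\geq(1-\rho)^l\geq2^{-l}$, we get $q=2$, $\rho=1/2$ and $\delta_l=2^{-l}$. Thus, the proportion of arcs of type $(1,1)$ tends to $0$, and $e_L=0$ almost surely implies $f(R_L)=0$.

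Take $H=F^2$. On level $L$, it is proportional to $(f_T-f_{T^{\rm T}})^2$, where $T$ is the set of arcs. This function has mean at most $2^{C-L}$ by Lemma \ref{conc}, and in the limit it equals $1$ when $e_L=0$. So all $L$ steps are forward with $\PP_{H,L}$-probability at least $2^{-C}$. Let $\pi_l$ be the $\PP_H$-probability that the first $l$ steps are forward. By \eqref{close}, $\pi_l\geq2^{-C}$. Since $\pi_l$ decreases, $\pi_l-\pi_{l+1}\to0$.

As $q=2$, the function $h$ of Lemma \ref{mix} is bounded on each level. Put $h_l=(A_\Gamma/k\lambda)^lh\in V_i$. Then $\lim h_l(o)=\pi_l$. Up to errors whose mean on each level tends to $0$, we have $0\leq h_l\leq h$, and $f+f^*=1$ away from $o$. By exchangeability,
\[
\lim\av{h_lf}_n=\lambda^n(\pi_l-\pi_{l+1})\qquad(n\geq1).
\]
It follows that $\lim\av{h_lh_l^*}_n=2\lim\av{h_lh_l^*f}_n=O(\pi_l-\pi_{l+1})$ for $1\leq n\leq9$. But $h_lh_l^*\in W_8$, so (Q2) gives the same bound for $n=0$. Thus, $\pi_l^2\to0$, a contradiction.
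\end{proof}

For $s\geq1$, let $T_s$ be the set of arcs $(x,y)$ with $\partial(y,x)>s$, and put $\rho(s)=\lim\rho_{T_s}$.

\begin{lemma}\label{tight}
We have $\PP_1(Y_n)>0$ for some $n\geq1$, and $\rho(s)\to0$ as $s\to\infty$.
\end{lemma}
\begin{proof}
Both statements are clear if $\rho=0$. Let $\rho>0$. By Proposition \ref{key} (iii) and Lemma \ref{p0}, there are arbitrarily large $n$ with $\PP_1(Y_{n+1})\geq p_0^2/2>0$. Put $s=2n+1$. If $Y_{n+1}$ holds and $e_n=0$, then $\partial(x_{n+1},x_n)\leq s$. Hence,
\[
\PP_1(Y_{n+1},\text{ step }n+1\text{ in }T_s)\leq\PP_1(e_{n+1}=0,\ e_n>0,\text{ step }n+1\text{ forward}).
\]
The right side is $o(1)$ by Proposition \ref{key} (ii). The left side is at least $\rho(s)p_0^2/2-2^{(C-n)/2}$ by Lemma \ref{conc} (ii). Since $\rho(s)$ decreases in $s$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{types}]
It remains to prove the second statement. Choose a constant $n_0$ so large that the errors $2^{C-n_0}$ below are at most $1/(16n_0)$. By Lemma \ref{tight}, choose $s_0$ with $\rho(s_0)<1/(16n_0)$. Put $s_{j+1}=2n_0s_j$. Let $T=T_{s_{j+1}}$ and $T'=T_{s_j}$, and suppose that $T\neq\emptyset$.

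Take a uniform geodesic of length $n_0$ whose first step lies in $T$. Each later step has $\partial(x_{l-1},x_l)>s_0$ with probability at most $\rho_{T_{s_0}}k/b_1$. So with probability at least $1/2$ none of them does, and then
\[
\partial(x_{n_0},o)\geq\partial(x_1,o)-\partial(x_1,x_{n_0})>s_{j+1}-n_0s_0\geq n_0s_j.
\]
In this event, every geodesic from $o$ to $x_{n_0}$ has a step in $T'$, and so $f_{T'}(x_{n_0})\geq1/n_0$. Therefore,
\begin{equation}\label{long}
\av{f_Tf_{T'}}_{n_0}/\rho_T\geq1/(2n_0).
\end{equation}

\textbf{Case 1.} $\alpha\neq0$.

Take $H=K_T$. Then $\av{H}_n$ is proportional to $c_nb^{-2n}$. By \eqref{asym}, Lemma \ref{mix} holds with $\lambda=1$, $h=1$ and a constant $C$ independent of $T$. The left side of \eqref{long} tends to the $\PP_{H,n_0}$-probability that the first step lies in $T'$. By \eqref{close}, this is at most $\rho(s_j)+2^{C-n_0}\leq1/(8n_0)$, a contradiction. Hence, $T_{s_1}=\emptyset$.

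\textbf{Case 2.} $\alpha=0$.

Apply Lemma \ref{conc} with $n=\lfloor D/4\rfloor$. By \eqref{long}, part (i), part (ii) and the Cauchy--Schwarz inequality,
\[
\frac1{4n_0}\leq\frac{\av{f_Tf_{T'}}_n}{\rho_T}-\rho_{T'}\leq\sqrt{\rho_{T'}/\rho_T}\;q^{C-n}.
\]
Thus, $\rho_T\leq q^{-D/3}\rho_{T'}$. Repeating this and using Lemma \ref{par}, we get $\rho_{T_{s_{13}}}<q^{-4D}\leq1/k$. Hence, $T_{s_{13}}=\emptyset$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{types}, both coordinates of a relation of level $n$ are at most $rn$. So each level has a fixed finite set of relations, and our laws are ordinary probability measures. By Lemma \ref{dim}, the dimension of $\CC\cap W_4$ is at most a constant $g$.

Let $X\in\mathcal A$ be real and skew-symmetric. Its eigenvalues are purely imaginary, so a product of $g$ factors $X^2+\sigma^2I$ with $\sigma$ real annihilates $\CC\cap W_4$. After scaling, we obtain
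\begin{equation}\label{skew}
\sum_{j=0}^gw_jX^{2j}=0\ \text{ on }\CC\cap W_4,\qquad w_j\geq0,\quad\sum_jw_j=1.
\end{equation}

\begin{lemma}\label{mixture}
Every law $\PP_H$ is a mixture of good laws.
\end{lemma}
\begin{proof}
Consider all laws under which, given $R_n$ and the future, the first $n$ steps have the limits of the conditional probabilities in Lemma \ref{exch}. These laws satisfy (L1) and the Markov property. Each is determined by the distributions of the $R_n$, and they form a compact convex metrizable set containing $\PP_H$. By Choquet's theorem, $\PP_H=\int\PP\,d\tau(\PP)$ for a probability measure $\tau$ on the extreme points.

Let $\PP$ be extreme. Given $R_l=R$, the law of the geodesic that starts at $x_l$ belongs to the same convex set. By exchangeability, $\PP$ is the average of these conditional laws. So each of them equals $\PP$, and (L2) follows.

For extreme $\PP$, $f(R_n)$ has mean $\rho$ and tends to $\rho$ in mean square, by \eqref{erg}. Lemma \ref{concH} now gives $\int\EE(f(R_n)-\rho)^2\,d\tau=O(2^{-n})$. Hence, (L3) holds for $\tau$-almost every $\PP$.

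Finally, let $R$ have level $l$. Put $X=(A_R-A_R^{\rm T})/(|\Sigma_l(o)|\lambda^l)$ and $\Delta(\PP)=\PP(R_l=R)-\PP(R_l=R^{\rm T})$. By the definition of $\PP_H$ and (L2),
\[
\lim(X^jh)(o)=\int\Delta^j\,d\tau.
\]
Apply \eqref{skew} to $h$, evaluate at $o$ and pass to the limit. All terms are nonnegative, so $\int\Delta^{2j}\,d\tau=0$ for some $j$. Thus, $\Delta=0$ almost everywhere, which proves (L4).
\end{proof}

By Proposition \ref{types} and (L2), the set $J=\{n\geq1\mid\PP_1(Y_n)>0\}$ is nonempty and closed under addition. Let $m$ be its greatest common divisor. Then $J$ contains all large multiples of $m$. All congruences below are modulo $m$.

\begin{prop}\label{period}
Let $\PP$ be a good law on the relations of $\Gamma$.
\begin{itemize}
\item[{\rm(i)}] If $m=1$, then $\PP(Y_n)\to1$.
\item[{\rm(ii)}] If $m\geq2$, then $\Gamma$ has no arc of type $(1,1)$, and $\rho=1/2$. Moreover, the probability that exactly one of $Y_n$ and $t_n\equiv0$ holds tends to $0$ as $n\to\infty$ through multiples of $m$.
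\end{itemize}
\end{prop}
\begin{proof}
Let $I_a$ be the set of $n\geq1$ such that $(n+a,n+a)$ is a relation of level $n$. Since a relation has only one level, the sets $I_a+a$ are pairwise disjoint. Suppose that $\rho>0$. As $e_n\leq rn$, \eqref{mono} gives $\sum_ap_a=1$. By Proposition \ref{key} (iii), we have $p_a^2\leq p_a\mm(I_a)$. Since $\sum_a\mm(I_a)\leq1$, it follows that
\begin{equation}\label{dens}
\mm(I_a)=p_a\qquad(a\geq0).
\end{equation}

(i) If $\rho=0$, then $\PP(Y_n)=1$ by (L4). Otherwise, $J\subseteq I_0$ and \eqref{dens} give $p_0=1$.

(ii) We proceed in three steps.

\textbf{Step 1.} Every element of $I_0$ is a multiple of $m$.

The law $\PP_1$ has $\rho>0$, since $1\notin J$. For this law, Proposition \ref{key} (iii) gives $p_0^2\leq p_0\mm(J)=p_0/m$. Hence, $\mm(I_0)\leq1/m$ by \eqref{dens}. Let $n\in I_0$ and $n'\in J$. By \eqref{asym}, a geodesic with relation $(n,n)$ can be extended by a segment of length $n'$ with relation $(n',n')$. So $n+n'\in I_0$. If $n\not\equiv0$, then $\mm(I_0)\geq2/m$, a contradiction.

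In particular, $1\notin I_0$, so no arc has type $(1,1)$. Every good law therefore has $\rho=1/2$ by (L4), and $p_0=1/m$ by \eqref{dens}.

\textbf{Step 2.} $\PP(Y_n)\to1/m$ through multiples of $m$.

Fix $\varepsilon>0$, and let $G$ be the set of multiples $n$ of $m$ with $\PP(Y_n)\geq1/m-\varepsilon$. The sequence $\PP(Y_n)$ has mean $1/m^2$, is supported on multiples of $m$, and has upper limit at most $1/m$. So the multiples of $m$ outside $G$ form a set of mean $0$. At large levels in $G$, the events $e=0$, $e'=0$ and $Y$ agree up to probability $O(\varepsilon)$.

Let $n$ be a large multiple of $m$. Choose $u,v\geq0$ such that $n+u$, $n+v$ and $n+u+v$ lie in $G$. Suppose that $x_n$ is followed by $u$ forward steps and then $v$ backward steps. By Proposition \ref{key} (i), $e_n=0$ implies $Y_{n+u+v}$ outside an event of probability $O(\varepsilon)$. If the $v$ backward steps come first, then the same holds for $e_n'=0$. By (L1), both words give the same joint distribution of $R_n$ and $R_{n+u+v}$. Hence, $\PP(e_n=0\text{ or }e_n'=0)\leq1/m+O(\varepsilon)$, and so $\PP(Y_n)\geq1/m-O(\varepsilon)$.

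\textbf{Step 3.} The last statement of (ii) holds.

Let $n\leq L$ be multiples of $m$. Suppose that $Y_n$ holds and $t_L\equiv t_n$. Rearrange the steps after $x_n$ so that the forward ones come first. They end at a multiple of $m$. By Step 2 and Proposition \ref{key} (i),
\[
\PP(Y_n,\ t_L\equiv t_n,\ \text{not }Y_L)\leq\varepsilon_n,
\]
where $\varepsilon_n\to0$ does not depend on $L$. For large $n$, choose $j$ with $\PP(Y_n,\ t_n\equiv j)\geq1/(2m^2)$. By \eqref{erg},
\[
\limsup_{L\to\infty}\PP(t_L\equiv j,\ \text{not }Y_L)\leq2m^2\varepsilon_n.
\]
Some residue $j$ occurs for infinitely many $n$, and for it this upper limit is $0$. Both $Y_L$ and $t_L\equiv j$ have probability tending to $1/m$, so they coincide asymptotically. Concatenating two segments of length $L$ with relation $(L,L)$, we get $2j\equiv j$. Thus, $j\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $H=F^2\in\CC\cap W_4$. By \eqref{vanish}, we have $\PP_{H,L}(Y_L)=0$ for every $L$. By Lemma \ref{mixture} and dominated convergence, the conclusions of Proposition \ref{period} hold for $\PP_H$.

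\textbf{Case 1.} $m=1$.

Let $n$ be large. By \eqref{close} and Proposition \ref{period} (i), under $\PP_{H,2n}$ each half of the geodesic has relation $(n,n)$ with probability greater than $1/2$. So $\PP_{H,2n}(Y_{2n})>0$, a contradiction.

\medskip
For the remaining cases, let $m\geq2$. We claim that
\begin{equation}\label{avoid}
\PP_{H,L}(t_L\equiv0)\to0\qquad(L\to\infty,\ m\mid L).
\end{equation}
Let $n$ be a multiple of $m$. The segments before and after $x_n$ cannot have relations $(n,n)$ and $(L-n,L-n)$ simultaneously. By \eqref{close} and Proposition \ref{period} (ii), $\limsup_L\PP_{H,L}(t_n\equiv t_L\equiv0)$ therefore tends to $0$ as $n\to\infty$.

Given $t_L$, the positions of the backward steps are uniformly distributed. By \eqref{close}, the first two steps are asymptotically independent, and each is backward with probability tending to $1/2$. So $t_L/L\to1/2$ in probability. Hence, as $L\to\infty$, $t_n$ becomes binomial with parameter $1/2$ and independent of $t_L$. Such a binomial variable is a multiple of $m$ with probability tending to $1/m$ as $n\to\infty$. This proves \eqref{avoid}.

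\textbf{Case 2.} $m=2$.

Put $X=(A_\Gamma-A_\Gamma^{\rm T})/k$. The limit of $(X^LH)(o)/\av{H}_L$ is the expectation of $(-1)^{t_L}$ under $\PP_{H,L}$. By \eqref{avoid}, $(X^LH)(o)<0$ for each large even $L$. This contradicts \eqref{skew} applied to $X^LH$.

\textbf{Case 3.} $m\geq3$.

Apply Proposition \ref{period} (ii) to $\PP_1$. Given $R_n$ and $t_n$, the event $Y_L$ asymptotically coincides with $t_L-t_n\equiv-t_n$. By the Markov property, the joint distribution of $R_L$ and $t_L-t_n$ depends only on $R_n$. Therefore,
\begin{equation}\label{graded}
R_n\text{ determines }t_n\text{ modulo }m,\quad\PP_1\text{-almost surely.}
\end{equation}
Let $\omega=e^{2\pi\sqrt{-1}/m}$. By \eqref{graded}, in the following expectation we may replace $f(R_n)$ by the indicator that the first step is backward:
\[
\bigl|\EE\,(f(R_n)-\tfrac12)\omega^{t_n}\bigr|=\tfrac14|\omega-1|\cos^{n-1}(\pi/m).
\]
Comparing with Lemma \ref{conc} (ii), we get $\cos^2(\pi/m)\leq1/Q$. Hence, $m\in\{3,4\}$ and $Q\leq4$. In particular, $b$ and $c_2$ are constant along the ultrafilter.

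We next show that $b=-2$. Put $P=2A_\Gamma/k$, so that $M=(P+P^{\rm T})/2$. The function $H$ is bounded on each level. In the limit, $P$ and $P^{\rm T}$ act as commuting operators on functions on the relations of positive $\PP_1$-probability. Let $\mathcal W$ be the complex span of the limits of the functions $P^u(P^{\rm T})^vH$. It has dimension at most $g$.

For every complex $s$, the operator $P+sP^{\rm T}$ on $\mathcal W$ is annihilated by the limit of its characteristic polynomial on $\CC\cap W_4$. Since $P$ is normal, the joint eigenvalues of $P$ and $P^{\rm T}$ on $\mathcal W$ have the form $(z,\bar z)$, where $\operatorname{Re}z$ is a power of $1/b$.

Since $0\leq P^u(P^{\rm T})^vH\leq2^{u+v}M^{u+v}H$, every $\chi\in\mathcal W$ satisfies $\av{|\chi|}_n=O(\lambda^n)$. A joint eigenfunction $\chi$ also satisfies $|z||\chi|\leq M|\chi|$, and so $|z|\av{|\chi|}_n\leq\av{|\chi|}_{n+1}$. Hence, $|z|\leq\lambda$. Now
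\[
m\,\PP_{H,L}(t_L\equiv0)=1+\sum_{\zeta^m=1,\ \zeta\neq1}\frac{\bigl(((P+\zeta P^{\rm T})/2)^LH\bigr)(o)}{\av{H}_L}.
\]
Recall that $\av{H}_L/\lambda^L$ has a positive limit. By \eqref{avoid}, an exponential polynomial in $L$ with bases $w=(z+\zeta\bar z)/(2\lambda)$, $\zeta\neq1$, tends to a nonzero constant through multiples of $m$. So some base satisfies $w^m=1$. As $|z|\leq\lambda$, this forces $z=\zeta\bar z$ and $w=z/\lambda$. Then $w^2=\zeta\neq1$, and $\operatorname{Re}w$ is an integer power of $b$. Since $m\in\{3,4\}$, we conclude that $\operatorname{Re}w=-1/2$ and $b=-2$.

By \eqref{graded}, the relation $R_2$ almost surely determines $t_2$. Consider a relation of level $2$ with $t_2=1$. By Lemma \ref{exch}, exactly half of its $c_2$ geodesics begin with a backward step, so $c_2$ is even. Moreover,
\begin{equation}\label{half}
\lim\av{(2f-1)^2}_2=\PP_1(t_2\neq1)=1/2.
\end{equation}
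The graph ${}^2A_{2D-1}(2)$ has $c_2=5$, and the Hermitian forms graph over $\mathbb F_4$ has $a_1=0$. So Theorem \ref{weng} gives $a_1=0$.

Any two neighbours of $o$ now have $c_2-1$ common neighbours in $\Sigma_2(o)$, and exactly half of the neighbours of $o$ are out-neighbours. Counting gives
\[
\av{(2f-1)^2}_2=\frac{k-c_2}{c_2(k-1)}.
\]
By \eqref{half}, $c_2=2$, and so $\alpha=-3$. The equation $a_1=0$ then gives $\beta=1-6[D-1]$. Thus, $k=[D]\beta$ is odd. But $\Gamma$ has no arc of type $(1,1)$, so $k$ is twice the valency of $\Gamma$, a contradiction.

All cases are impossible. Hence, there is no sequence of counterexamples with $D\to\infty$, and Theorem \ref{main} follows.
\end{proof}

\end{document}
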